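\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\R}{\mathcal R}
\newcommand{\U}{\mathcal U}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\begin{document}

\begin{center}
{\bf\Large Superspace Operator in Superfield Approach to General Gauge Theories with Any Number of Grassmannian Directions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract:} In the superfield approach to Becchi-Rouet-Stora-Tyutin (BRST) formalism, a superspace (SUSP) unitary operator generates the superfields of a 1-form gauge theory from its ordinary fields. We derive such an operator for an arbitrary local gauge theory on a $(D,N)$-dimensional supermanifold, for every $N$. For a closed gauge algebra of any stage of reducibility, it is a terminating exponential that produces each solution of the horizontality condition (HC) exactly once. It yields $N$ off-shell anticommuting BRST symmetries and, for $N=2$, all Curci-Ferrari conditions in closed form. On Dirac fields it is unitary. We also prove a converse: every off-shell anti-BRST symmetry with the usual bigrading obeys the HC, and a regular one is unique up to a local field redefinition. Finally, we enlarge the superspace so that the HC applies to antifields. This extends the operator, and the $N$ off-shell differentials, to open gauge algebras, with finitely many fields.

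\section{Introduction}

The BRST formalism replaces a local gauge symmetry by a nilpotent fermionic symmetry. In Yang-Mills theory this symmetry has a partner, the anti-BRST symmetry, and the two anticommute when the Curci-Ferrari (CF) condition \cite{CF} holds. The superfield approach \cite{BT} explains both properties by identifying the symmetries with translations along two Grassmannian directions. Its main input is the HC, which forbids Grassmannian components of the supercurvature. In the augmented version of the approach, matter fields are included through gauge invariant restrictions (GIRs) \cite{M}.

The solution of the HC for Yang-Mills theory was written in \cite{BT} as a gauge transformation in superspace. Bhanja, Shukla and Malik \cite{BSM} derived the corresponding unitary operator $U(x,\theta,\bar\theta)$, and its conjugate, from the HC and a GIR for the 4$D$ $SU(n)$ theory with Dirac fields. Similar operators were obtained for several Abelian 1-form models \cite{Ab}. Gerbes, diffeomorphisms and higher-spin theories have been treated in superspace case by case (see the review \cite{BM}). Reshetnyak \cite{Re} constructed three and four anticommuting BRST symmetries for Yang-Mills theory and discussed larger numbers.

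For general gauge theories, the existence of anti-BRST symmetry is known from the $Sp(2)$ formalism, together with uniqueness up to canonical transformations \cite{BLT,GH}. There are also a superspace formulation \cite{HSV} and a version with three symmetries for irreducible theories \cite{BS}. The general existence proofs solve master equations order by order, using antifields or ghost momenta and regularity conditions. To our knowledge, neither line of work provides a SUSP operator for a general theory.

Our investigation has four outcomes. First, we obtain the SUSP operator for every closed gauge algebra and every $N$, and prove that it gives all solutions of the HC. No antifields or regularity conditions are needed, and all formulae are polynomial in the ghosts. Second, we prove its unitarity on Dirac fields and recover the operator of \cite{BSM} as a special case. Third, we show that the HC, which is a postulate in the superfield approach, follows from the existence of the symmetries. Fourth, we extend the construction off shell to open algebras.

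Several tools are borrowed. The replacement of the BRST operator by the sum of BRST and anti-BRST operators in curvature equations goes back to \cite{BTM}. Maurer-Cartan forms on $\mathbb R^{0|N}$ appear in \v Severa's theory of higher jets \cite{Se}. The flow and the homotopy argument of Sec.~3 are Grassmannian, field-theoretic counterparts of those used on ordinary manifolds by Getzler \cite{Ge} and by \v Severa and \v Sira\v n \cite{SS}. Sec.~6 uses the Jouanolou model \cite{FHK} and a gauge condition of the kind familiar from homotopy transfer.

The paper is organized as follows. Sec.~2 fixes the class of theories. In Sec.~3, we solve the HC by the SUSP operator and read off the symmetries. Sec.~4 deals with matter fields and GIRs. Sec.~5 contains the converse and the uniqueness of anti-BRST symmetry. Sec.~6 is devoted to open algebras, and Sec.~7 to our conclusions. Appendix A works out an interacting 2-form theory.\\

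\noindent
{\it Convention and Notations:} Signs follow the total Grassmann parity, derivations act from the left, and $[\,,]$ is the graded commutator. All algebras are supercommutative and carry the spacetime derivatives $\partial_\mu$, with which all our homomorphisms and derivations commute. The notation $\C[u]$ means that the fields $u$ and their derivatives are adjoined freely to $\C$. The coordinates $\theta^a$ $(a=1,\dots,N)$ are odd, so that $\lambda^a=d\theta^a$ are even. We write $\partial_a=\partial/\partial\theta^a$, $d=\lambda^a\partial_a$, $d_x=dx^\mu\partial_\mu$ and $\tilde d=d_x+d$. The space of polynomials in $\theta$ and $\lambda$ is $\Omega$, and $\Omega^g$ is its part of degree $g$ in $\lambda$.

\section{Preliminaries: BRST Symmetry of a General Theory}

Let $\A^0$ be the algebra of local functions of the classical gauge and matter fields $\phi^i$. Let $c^\alpha$ be a finite set of ghosts, ghosts-for-ghosts, etc., with ghost numbers $g_\alpha\ge1$. We put $z^A=(\phi^i,c^\alpha)$, $g_i=0$ and $\A=\A^0[c]$. The minimal BRST transformation is an odd derivation of ghost number one,
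\begin{equation}
s\,z^A=Q^A(z),\qquad s^2=0 .
\end{equation}
We call the gauge algebra {\it closed} when $s^2=0$ holds off shell on $\A$, that is, without antifields. This is our only assumption in Secs.~3--5. The structure functions may depend on the fields, and the stage of reducibility is arbitrary.

The basic example is Yang-Mills theory with Dirac fields. With anti-Hermitian $A_\mu$ and $c$, it has
\begin{equation}\label{YM}
sA_\mu=\partial_\mu c+[A_\mu,c],\quad sc=-c^2,\quad s\psi=-c\psi,\quad s\bar\psi=-\bar\psi c .
\end{equation}
Fields $(u,v)$ with $su=v$ and $sv=0$ form a {\it trivial pair}. Adjoining such pairs changes neither the BRST cohomology nor the cohomology modulo total derivatives \cite{BBH}.

\section{Symmetries for the Gauge and Ghost Fields: Horizontality Condition}

A set of superfields, with component fields in an algebra $\C$, is a parity-preserving homomorphism $Z:\A\to\Omega\otimes\C$ that sends ghost number $g$ into $\Omega^g\otimes\C$. Thus, $Z^A=Z(z^A)$ is a $g_A$-form along the Grassmannian directions. The HC reads
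\begin{equation}\label{HC}
dZ^A=Q^A(Z),\qquad\text{equivalently}\qquad d\circ Z=Z\circ s .
\end{equation}
For (\ref{YM}), put $\tilde c=Z(c)$ and $\tilde A=dx^\mu Z(A_\mu)+\tilde c$. The equations for $A_\mu$ and $c$ then say that $\tilde d\tilde A+\tilde A^2$ has no Grassmannian components, which is the usual HC.

We solve (\ref{HC}) in two ways at once. Fix $m=0$ or $m=1$ and define
\begin{equation}
\iota=\sum_{a>m}\theta^a\frac{\partial}{\partial\lambda^a},\qquad \iota^2=0,\qquad [d,\iota]=L .
\end{equation}
The operator $L$ counts the factors $\theta^a$ and $\lambda^a$ with $a>m$. We call its eigenvalue the {\it weight}. The solutions $Z_0$ of weight zero are elementary. For $m=0$, $Z_0$ sets the ghosts to zero and is an arbitrary homomorphism on $\A^0$. For $m=1$, it is the ordinary BRST superfield $(\lambda^1)^{g_A}(z^A+\theta^1sz^A)$, followed by an arbitrary homomorphism $\A\to\C$.

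A {\it parameter} is a collection $\Lambda^\alpha\in\iota(\Omega^{g_\alpha})\otimes\C$, with parity opposite to that of $c^\alpha$. On $\Omega\otimes\C\otimes\A$, let $i_\Lambda$ be the odd derivation that sends $c^\alpha$ to $\Lambda^\alpha$ and kills $\Omega\otimes\C\otimes\A^0$. Here $d$ acts only on $\Omega$, and $s$ only on $\A$. The SUSP operator is
\begin{equation}\label{op}
\U=e^{G},\qquad G=[d+s,\,i_\Lambda],\qquad Gz^A=d\Lambda^A+i_\Lambda Q^A ,
\end{equation}
where $\Lambda^i=0$. The even derivation $G$ preserves the sum of form degree and ghost number, and it raises the weight. When that sum is $g$, the weight is at most $N+g$. Hence $G^{N+g+1}=0$ there, and $\U$ is an automorphism given by a finite sum.\\

\noindent
{\bf Result 1.} {\it Every solution of the HC is of the form $Z=Z_0\circ\U$, for exactly one weight-zero solution $Z_0$ and exactly one parameter $\Lambda$. Every such pair gives a solution.}\\

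To prove this, extend $Z_0$ linearly over $\Omega\otimes\C$. Then $dZ_0=Z_0(d+s)$. Since $(d+s)^2=0$, the operator $G$ commutes with $d+s$, and so $Z_0\U$ solves (\ref{HC}).

Conversely, let $Z$ be a solution. Its weight-zero part is a solution, and it is the only possible $Z_0$. For a derivation $X:\A\to\Omega\otimes\C$ along $Z_0$, of parity $|X|$, put
\begin{equation}\label{nab}
\nabla X=dX-(-1)^{|X|}Xs,\qquad\text{so that}\qquad \nabla\iota X+\iota\nabla X=LX .
\end{equation}
Here $\iota X$ is again a derivation along $Z_0$, because $\iota$ kills forms of weight zero. Adding to $\Lambda$ a term $\Lambda'$ of weight $w$ leaves $Z_0\U$ unchanged below weight $w$. At weight $w$, it adds
\begin{equation}\label{chg}
Z_0\,[d+s,i_{\Lambda'}]=\nabla(Z_0\,i_{\Lambda'}).
\end{equation}

Suppose that $Z_0\U$ already agrees with $Z$ below weight $w\ge1$. The weight-$w$ part $\Delta$ of $Z-Z_0\U$ is an even derivation along $Z_0$. It obeys $\nabla\Delta=0$, since both homomorphisms solve the HC. By (\ref{nab}), $\Delta=\nabla(\iota\Delta/w)$. The derivation $\iota\Delta/w$ vanishes on $\A^0$, where $\Delta$ takes values in 0-forms. It therefore equals $Z_0i_{\Lambda'}$ with
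\begin{equation}\label{rec}
\Lambda'^\alpha=\frac1w\,\iota\,\Delta(c^\alpha).
\end{equation}
By (\ref{chg}), adding $\Lambda'$ gives agreement at weight $w$. The weights are bounded, so the procedure ends after finitely many steps.

Finally, let two parameters give the same $Z$, and let $\Lambda'$ be the lowest-weight part of their difference. Then $X=Z_0i_{\Lambda'}$ obeys $\nabla X=0$ by (\ref{chg}), and $\iota X=0$ because $\iota^2=0$. Equation (\ref{nab}) gives $X=0$. This completes the proof.

We may thus regard the components of $\Lambda$ as independent fields. With $m=0$ they generate the algebra $\B_N=\A^0[\Lambda]$, which carries a {\it universal} solution $Z$: any other solution is its image under a unique homomorphism $\B_N\to\C$. The choice $m=1$ gives a second set of free generators of the same algebra, $\B_N=\A[\Lambda]$. The two sets are related by (\ref{op}) and (\ref{rec}), hence locally and polynomially in the ghosts.

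For $m=0$ and a ghost of ghost number $g$, the terms of order $\theta^j$ in $\Lambda$ $(1\le j\le N)$ fill the image of the Koszul map $\iota$. This image is the $GL(N)$ representation with hook diagram $(g,1^{j-1})$, of dimension
\begin{equation}
\binom{N+g-1}{g+j-1}\binom{g+j-2}{g-1}.
\end{equation}
For $g=1$ we find the multiplets $3+3+1$ and $4+6+4+1$ of \cite{Re}. For $N=2$ we find $g+1$ ghosts and $g$ auxiliary fields, which is the usual non-minimal spectrum \cite{BV}.\\

\noindent
{\bf Result 2.} {\it There are unique odd derivations $s_a$ of $\B_N$ with $s_aZ=\partial_aZ$. They are $GL(N)$ covariant and obey $s_as_b+s_bs_a=0$ off shell. Each nonzero linear combination of them is, after a local change of fields, the operator $s$ with trivial pairs adjoined.}\\

Indeed, let $\eta$ be an odd constant. Then $Z+\eta\,\partial_aZ$ solves the HC. It is the image of $Z$ under a unique homomorphism, which has the form $1+\eta s_a$. This defines $s_a$. The expression $s_as_bZ=-\partial_b\partial_aZ$ is antisymmetric, and the components of $Z$ generate $\B_N$ by (\ref{rec}). Hence the $s_a$ anticommute. Covariance holds because, for $m=0$, the group $GL(N)$ commutes with $d$ and $\iota$.

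For $m=1$, translations of $\theta^1$ commute with $d$ and $\iota$. They therefore act on $Z_0$ and $\Lambda$ separately, so that $s_1Z_0=\partial_1Z_0$ and $s_1\Lambda=\partial_1\Lambda$. The first equation says that $s_1=s$ on $\A$. The second says that the components of $\Lambda$ without and with $\theta^1$ form trivial pairs. Any other nonzero combination of the $s_a$ is related to $s_1$ by $GL(N)$. This proves Result 2.

For $N=2$, the BRST and anti-BRST operators are $s_b=s_1$ and $s_{ab}=s_2$, with $\theta^1=\bar\theta$ and $\theta^2=\theta$. Take $m=1$ and, suppressing $\alpha$, write
\begin{equation}
\Lambda=\theta^2\sum_{q=1}^{g}(\lambda^1)^{g-q}(\lambda^2)^{q-1}(u_q+\theta^1b_q).
\end{equation}
At $\theta^a=0$, the parameter vanishes and $G$ is just the shift by $d\Lambda$. Setting also $\lambda^1=1$, $\lambda^2=t$, we find that $Z$ reduces to $\xi=\sum_{q=0}^gt^qu_q$, where $u_0$ is the minimal field. The HC becomes $(s_b+t\,s_{ab})\,\xi=Q(\xi)$. Expanding $Q(\xi)=\sum_qt^qQ_q$ and putting $b_{g+1}=0$, we obtain, for every closed gauge theory,
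\begin{equation}\label{N2}
\begin{gathered}
s_bu_0=Q_0,\qquad s_bu_q=b_q,\qquad s_bb_q=0\qquad(1\le q\le g),\\
s_{ab}u_q=Q_{q+1}-b_{q+1}\quad(0\le q\le g),\qquad s_{ab}b_q=-s_bQ_{q+1}\quad(1\le q\le g).
\end{gathered}
\end{equation}
The classical fields are included as the case $g=0$. In terms of the second set of auxiliary fields $\bar b_q=s_{ab}u_{q-1}$, the CF conditions are
\begin{equation}\label{CF}
b_q+\bar b_q=Q_q,\qquad q=1,\dots,g .
\end{equation}
There are exactly $g$ of them for each ghost of ghost number $g$. No further restriction can arise, because the $u_q$ and $b_q$ are free generators.

\section{Symmetries for the Matter Fields: Unitarity and Gauge Invariant Restriction}

From now on we use $m=0$ in the operator (\ref{op}). Let the Dirac fields transform as $s\psi=-R\psi$ and $s\bar\psi=-\bar\psi R$. Here $R$ is a matrix, or a matrix differential operator that acts on $\bar\psi$ by partial integration. It may depend on the other fields. We assume that neither $R$ nor the transformations of those fields involve the Dirac fields.

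The homomorphisms $Z_\tau=Z_0e^{\tau G}$ obey
\begin{equation}\label{flow}
\frac{d}{d\tau}Z^A_\tau=d\Lambda^A+Z_\tau(i_\Lambda Q^A).
\end{equation}
With $R_\tau=Z_\tau(i_\Lambda R)$, this gives $\dot\Psi_\tau=-R_\tau\Psi_\tau$ and $\dot{\bar\Psi}_\tau=\bar\Psi_\tau R_\tau$. Therefore
\begin{equation}
\Psi=U\psi,\qquad\bar\Psi=\bar\psi\,U^{-1},\qquad U=T\exp\Bigl(-\int_0^1R_\tau\,d\tau\Bigr),
\end{equation}
where the ordered exponential stops at order $N$. Suppose that $R$ is anti-Hermitian, for the pairing $\int\bar\psi\psi$, whenever its ghost is replaced by a real gauge parameter. Then $R_\tau$ is anti-Hermitian, and $U^\dagger=U^{-1}$. This covers internal symmetries. It also covers diffeomorphisms and local Lorentz transformations of spinors taken as half-densities.

For Yang-Mills theory, $\Lambda$ is any Lie algebra valued superfield that vanishes at $\theta^a=0$, and (\ref{flow}) integrates to
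\begin{equation}\label{UYM}
U=e^{-\Lambda},\qquad\tilde A=UAU^{-1}-(\tilde dU)\,U^{-1}.
\end{equation}
Let $c_a=\partial_a\Lambda|_{\theta=0}$. From $s_a\Psi=\partial_a\Psi$ in a faithful representation, we get $s_aU=\partial_aU+Uc_a$. The formula for the derivative of an exponential then gives the transformations for all $N$ at once:
\begin{equation}\label{bern}
s_a\Lambda=\partial_a\Lambda-\frac{\ad\Lambda}{e^{\ad\Lambda}-1}\,c_a .
\end{equation}
For $N=2$, write $\Lambda=\theta^ac_a+\theta^1\theta^2\Lambda_{12}$. Equation (\ref{bern}) gives $\Lambda_{12}=-s_1c_2-\frac12\{c_1,c_2\}$. The conventions of \cite{BSM} are $c_1=iC$, $c_2=i\bar C$ and $s_b\bar C=iB$. With these,
\begin{equation}
U=\exp\Bigl[-i\theta\bar C-i\bar\theta C+\theta\bar\theta\bigl(B+\tfrac12\{C,\bar C\}\bigr)\Bigr],
\end{equation}
which is Eq.~(13) of that paper. Our (\ref{CF}) becomes $B+\bar B+\{C,\bar C\}=0$.

All GIRs are consequences of (\ref{op}). If $f\in\A^0$ and $sf=0$, then $Gf=0$, so that $Z(f)=f$. In particular, together with the HC for $\Psi$, we obtain the restriction used in \cite{BSM}:
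\begin{equation}\label{GIR}
\bar\Psi\,(\tilde d+\tilde A)\,\Psi=\bar\psi\,(d_x+A)\,\psi .
\end{equation}
Conversely, (\ref{GIR}) determines the matter superfields if they are linear in the Dirac fields. Let $\Psi=S\psi$ and $\bar\Psi=\bar\psi S'$, with unrelated even matrices $S$ and $S'$, and with $S=1$ at $\theta^a=0$. The coefficient of $\bar\psi\,\partial_\mu\psi$ gives $S'S=1$. The Grassmannian components then give $dS=-\tilde cS$, that is, $d(U^{-1}S)=0$. Hence $S=U$ and $S'=U^{-1}$.

Linearity cannot be dropped. Let $\omega$ be the product of all components of $\psi$, $\bar\psi$, $\partial_\mu\psi$ and $\partial_\mu\bar\psi$. Every component of $\bar\psi$ annihilates both $\omega$ and $\partial_\mu\omega$. It follows that $\Psi=U(1+\theta^1\omega\,c_1D^\mu D_\mu)\psi$ and $\bar\Psi=\bar\psi U^{-1}$ also solve (\ref{GIR}). The HC (\ref{HC}), applied to the matter fields as 0-forms, has no such spurious solutions by Result 1.

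\section{SUSP Operator: Converse and Uniqueness}

We now show that the HC need not be postulated. By an {\it $N$-fold extension} of $(\A,s)$ we mean an algebra $\B=\A[u,v]$, graded by $N$ non-negative integers $(n_1,\dots,n_N)$, with the following properties.
\begin{itemize}
\item It carries odd derivations $s_a$ with $s_as_b+s_bs_a=0$, and $s_a$ raises $n_a$ by one.
\item Elements of $\A$ of ghost number $g$ have degree $(g,0,\dots,0)$, and $s_1=s$ on them.
\item The new fields are trivial pairs, $s_1u=v$, with $n_2+\dots+n_N>0$.
\end{itemize}
For $N=2$, this is the usual structure of a non-minimal sector with an off-shell anti-BRST operator. The algebra $\B_N$ is an example, graded by rescalings of the $\theta^a$.\\

\noindent
{\bf Result 3.} {\it Every $N$-fold extension $\B$ carries a solution of the HC on which the $s_a$ act as translations. There is a homomorphism $f:\B_N\to\B$ that is the identity on $\A$ and commutes with all the $s_a$.}\\

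Let $\mathbf n$ be the derivation that measures $n_2+\dots+n_N$. Let $K$ be the odd derivation that kills $\A$ and $u$ and has $Kv=\mathbf nu$. Then $[s_1,K]=\mathbf n$. Define
\begin{equation}
\sigma=\sum_{a\ge2}\lambda^as_a,\qquad W=[\sigma,K].
\end{equation}
The even derivation $W$ lowers $n_1$ by one, so $e^W$ is a finite sum on each element. Also $[\mathbf n,W]=W$, which implies
\begin{equation}
e^W(\mathbf n+W)\,e^{-W}=\mathbf n .
\end{equation}
The nilpotent operator $s_1+\sigma$ commutes with $[s_1+\sigma,K]=\mathbf n+W$. Hence $e^W(s_1+\sigma)e^{-W}$ commutes with $\mathbf n$. Since $\sigma$ and $W$ both raise $\mathbf n$, only the term $s_1$ can survive:
\begin{equation}\label{conj}
s_1+\sigma=e^{-W}s_1\,e^{W}.
\end{equation}
On elements of $\A$ of ghost number $g$, put
\begin{equation}
\xi=(\lambda^1)^g\,e^{-W/\lambda^1},\qquad Z=e^{\theta^as_a}\,\xi .
\end{equation}
These are homomorphisms, polynomial in $\lambda$. Equation (\ref{conj}) says that $\lambda^as_a\,\xi=\xi\,s$. As $\partial_aZ=s_aZ$, we get $dZ=Zs$, which is the HC. Result 1 now supplies $f$. It commutes with $s_a$ because both sides act as $\partial_a$ on the components of $Z$. It is the identity on $\A$ because the coefficient of $(\lambda^1)^g$ in $\xi$ is the identity. This proves Result 3.

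For $N=2$ we can say more. Take the usual fields $u_q$ and $b_q$, of bidegrees $(g-q,q)$ and $(g-q+1,q)$, with $s_b$ as in (\ref{N2}). Let $s'_{ab}$ be {\it any} nilpotent odd derivation of bidegree $(0,1)$ that anticommutes with $s_b$. Let $\I$ be the ideal of elements of positive degree. The bidegree forces, modulo $\I^2$,
\begin{equation}
s'_{ab}\,u_q\equiv-\,b_{q+1}M_q+(\text{terms linear in the }u\text{'s}),\qquad0\le q<g .
\end{equation}
Here $M_q$ is a matrix differential operator that mixes multiplets with the same $g$. Its coefficients lie in $\A^0$ and are written on the right. We call $s'_{ab}$ {\it regular} if each $M_q$ has an inverse of the same kind. Some such condition is needed, since $s'_{ab}=0$ meets all the other requirements.\\

\noindent
{\bf Result 4.} {\it Every regular anti-BRST operator is carried into (\ref{N2}) by an invertible local field redefinition that fixes the minimal fields and commutes with $s_b$.}\\

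To see this, note that $W$ kills $\A^0$ and preserves $\I$. Since $Ku_q=0$ and $Kb_q=q\,u_q$, we have $Wu_q\equiv-\lambda^2(q+1)\,u_{q+1}M_q$. The image $f(u_q)$ is the coefficient of $(\lambda^2)^q$ in $e^{-W}u_0$, and $f(b_q)=s_bf(u_q)$. Therefore, modulo $\I^2$,
\begin{equation}
f(u_q)\equiv u_qM_{q-1}\cdots M_0,\qquad f(b_q)\equiv b_qM_{q-1}\cdots M_0 .
\end{equation}
Thus $f$ is the identity on $\A^0$ and is invertible on $\I/\I^2$. It preserves the degree, so it is invertible by induction on the degree. It is the required redefinition.

\section{Open Gauge Algebras: Extended Horizontality Condition}

For an open algebra, $s$ is nilpotent only when antifields are included \cite{BV}. We now allow finitely many $z^A$ with $g_A<0$. Elements of $\A$ become formal power series in the fields with $g_A\neq0$, local at each order. The operator $s$ is any continuous odd derivation of ghost number one with $s^2=0$. Equation (\ref{HC}) cannot be used as it stands, since $\Omega$ has no forms of negative degree.

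We therefore add even variables $y_a$ and odd variables $\zeta_a$, and define
\begin{equation}
\mathcal J=\mathbb R[\lambda,y,\zeta]\big/(\lambda^ay_a-1,\ \lambda^a\zeta_a),\qquad\delta=\zeta_a\frac{\partial}{\partial y_a}.
\end{equation}
The degrees of $\lambda$, $y$, $\zeta$ and $\theta$ are $1$, $-1$, $0$ and $0$. The complex $(\mathcal J,\delta)$ is the Jouanolou model for the coherent cohomology of affine $N$-space with the origin removed \cite{FHK}. In our grading, its cohomology in non-negative degrees is $\mathbb R[\lambda]$, and it is finite-dimensional in each negative degree.

As $\mathcal J$ is a sum of finite-dimensional representations of $GL(N)$, we can choose an equivariant odd operator $h$ of degree $-1$ such that
\begin{equation}
[\delta,h]=1-P,\qquad h^2=hP=Ph=0 .
\end{equation}
Here $P$ projects onto representatives of the cohomology, which we take to be $\mathbb R[\lambda]$ in non-negative degrees. Put $\R=\mathcal J\otimes\mathbb R[\theta]$ and $\hat d=d+\delta$. On $\R$, the operator $h$ anticommutes with $\theta^a$ and $\partial_a$, and it kills $\Omega$. The {\it extended HC}, for superfields $Z^A$ of degree $g_A$ on this larger superspace, is
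\begin{equation}\label{EHC}
\hat d\,Z^A=Q^A(Z),\qquad hZ^A=0 .
\end{equation}

The advantage of $\R$ is that it contains the odd element
\begin{equation}
\epsilon=\frac{\theta^ay_a}{1-\theta^b\zeta_b},\qquad\hat d\epsilon=1,\qquad\epsilon^2=0 .
\end{equation}
The relation $\hat d\epsilon=1$ follows from $\hat d(\theta^ay_a)=1-\theta^a\zeta_a$ and $\hat d(\theta^a\zeta_a)=0$. Moreover $h\epsilon=0$. Indeed, the $GL(N)$ invariants in $\R$ are generated by the contractions $\theta^ay_a$ and $\theta^a\zeta_a$, and none has degree $-2$.

The SUSP operator is now $\U=e^{\epsilon s}=1+\epsilon s$. The general solution of the first equation in (\ref{EHC}) is
\begin{equation}\label{ZX}
Z^A=(\U z^A)\big|_{z=X}=X^A+\epsilon\,Q^A(X),\qquad\hat dX^A=0 .
\end{equation}
To check this, note that $s^2=0$ gives $Q(Z)=Q(X)$, while $\hat dZ=Q(X)$. Conversely, for any solution, $X=\hat d(\epsilon Z)=Z-\epsilon Q(Z)$ is closed, and $\epsilon Q(Z)=\epsilon Q(X)$. The second equation in (\ref{EHC}) will reduce $X$ to finitely many fields.\\

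\noindent
{\bf Result 5.} {\it For every $N$, the formal solutions of (\ref{EHC}) near $X^i=\phi^i$, $X^A=0$ $(g_A\ne0)$ are parametrized freely by finitely many fields. Translations act on these fields as $GL(N)$-covariant derivations $s_a$, local at each order, with $s_as_b+s_bs_a=0$ off shell. Each nonzero combination of the $s_a$ is, after a formal local change of fields, the operator $s$ with trivial pairs adjoined.}\\

We first find the free fields. Let $E^g\subset\R^g$ be the space of $\hat d$-closed elements of degree $g$, and let $V^g=E^g\cap\ker h$. On $h\R$ we have $h\hat d=1+hd$. This is invertible, because $hd$ lowers the degree in $\theta$. Consequently
\begin{equation}\label{split}
E^g=V^g\oplus\hat d\,h\R^g ,
\end{equation}
and both summands are stable under $\partial_a$. An element $X\in V^g$ obeys $X=PX+h\delta X=PX-hdX$, so it is determined by $PX$. Hence $V^g$ is finite-dimensional. For $g\ge0$ the same equation gives $X=PX$, so that $V^g$ consists of the closed forms in $\Omega^g$. In particular, $V^0=\mathbb R$.

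Write $X^A=\Xi^A+\hat dY^A$ according to (\ref{split}), with $Y^A$ in the image of $h$. Then $\Xi^i=\phi^i$, and $hZ^A=0$ becomes
\begin{equation}\label{fix}
Y^A=-(1+hd)^{-1}\,h\bigl(\epsilon\,Q^A(\Xi+\hat dY)\bigr).
\end{equation}
Let $\I$ now be the ideal generated by the components of the $\Xi^A$ with $g_A\ne0$. Modulo $\I$, the choice $Y=0$ solves (\ref{fix}), because $h\epsilon=0$. At each further order in $\I$, the unknown part of $Y^B$ enters the right-hand side only through the linearization of $Q^A$ at a purely classical configuration. This requires $g_B=g_A+1$. Descending induction on $g_A$ therefore determines $Y^A$ uniquely at that order. The components of $\Xi$ are the free fields. The same argument gives existence and uniqueness over any algebra that is complete with respect to an ideal containing the components with $g_A\neq0$.

Next, $Z+\eta\,\partial_aZ$ again solves (\ref{EHC}). By uniqueness, applied to the ideal $(\I,\eta)$, it arises from $Z$ by a substitution $1+\eta s_a$ of the free fields. Thus $s_aZ=\partial_aZ$. Since $\Xi$ is a linear function of $Z$, the $s_a$ anticommute as in Sec.~3. They are covariant because $h$ and $\epsilon$ are. From $X=\hat d(\epsilon Z)$ we find the explicit form
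\begin{equation}\label{sX}
s_aX^A=\partial_aX^A+(\partial_a\epsilon)\,Q^A(X).
\end{equation}

It remains to identify $s_1$. Let $e$ be the homomorphism from $\R$ onto $\R_1=\mathbb R[\theta^1,\lambda^1,1/\lambda^1]$ that puts $y_1=1/\lambda^1$ and kills all $\zeta_a$ and all variables with $a>1$. It commutes with $\hat d$ and $\partial_1$, and $e(\partial_1\epsilon)=1/\lambda^1$. The closed elements of degree $g$ in $\R_1$ are the multiples of $(\lambda^1)^g$. We may thus write $eX^A=(\lambda^1)^{g_A}z'^A$, and (\ref{sX}) gives
\begin{equation}\label{zp}
s_1z'^A=Q^A(z').
\end{equation}

We must complete the $z'^A$ to a set of generators by trivial pairs. Multiplication by $\theta^1$ shows that $\partial_1$ is acyclic on $\R^g$ and on $h\R^g$. By (\ref{split}), $V^g$ and $E^g$ then have the same $\partial_1$-cohomology. The sequence
\begin{equation}
0\longrightarrow E^g\longrightarrow\R^g\stackrel{\hat d}{\longrightarrow}E^{g+1}\longrightarrow0
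\end{equation}
is exact because $\hat d\epsilon=1$. It identifies the $\partial_1$-cohomologies of $E^g$ and $E^{g+1}$. The same holds in $\R_1$, compatibly with $e$. For $g=0$, the map $e:V^g\to\mathbb R\,(\lambda^1)^g$ is an isomorphism. It therefore induces an isomorphism in $\partial_1$-cohomology for every $g$.

Hence $V^g$ has a basis $x_g$, $p_k$, $\partial_1p_k$, with $\partial_1x_g=0$, $ex_g=(\lambda^1)^g$ and $ep_k=0$. We take $x_0=1$ and $x_{-1}=\partial_1\epsilon$, and expand
\begin{equation}
\Xi^A=x_{g_A}\,\hat z^A+\sum_k(\partial_1p_k)\,u^A_k+\sum_kp_k\,v^A_k .
\end{equation}
In (\ref{sX}) for $a=1$, a term of order zero in $\I$ occurs only for $g_A=-1$. It is proportional to $x_{-1}$, so it does not enter $s_1u^A_k$. Equations (\ref{fix}) and (\ref{sX}) then give
\begin{equation}
z'^A=\hat z^A+\dots,\qquad s_1u^A_k=\pm\,v^A_k+\dots,
\end{equation}
where the dots are in $\I^2$ or are linear in the fields of multiplets with $g_B>g_A$. The substitution $(\hat z,u,v)\to(z',u,s_1u)$ is thus the identity modulo $\I$ and triangular on $\I/\I^2$. It is formally invertible. In the new fields, $s_1$ is (\ref{zp}) together with trivial pairs. Covariance extends this to any nonzero combination of the $s_a$, which proves Result 5.

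For $N=2$, the space $V^{-1}$ contains $\partial_1\epsilon$, $\partial_2\epsilon$ and $\partial_1\partial_2\epsilon$. Their coefficients play the role of the three antifields that the $Sp(2)$ formalism \cite{BLT} attaches to each classical field. Here they appear as components of one superfield.

\section{Conclusions}

We have extended the SUSP unitary operator of \cite{BSM} from Yang-Mills theory with two Grassmannian directions to arbitrary gauge theories with any number of them. For closed algebras, the operator $\exp[d+s,i_\Lambda]$ parametrizes all solutions of the HC and implies all GIRs. It gives the (anti-)BRST transformations (\ref{N2}) and the complete set (\ref{CF}) of CF conditions. Every $N$-fold extension of BRST symmetry obeys the HC, and the regular anti-BRST operator is unique. For open algebras, the operator $e^{\epsilon s}$ solves an extended HC and produces $N$ off-shell differentials.

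These results are classical and local. For open algebras they are formal power series, and we have constructed the differentials but not a master action. Results 3 and 4 have been proved only for closed algebras. Their extension to open algebras, and the compatibility of Sec.~6 with the antibracket, remain for future work.

\section*{Appendix A: An interacting 2-form theory}

We couple (\ref{YM}) to a 2-form $\Sigma$ with the Chapline-Manton curvature \cite{CM}
\begin{equation}
H=d_x\Sigma+\kappa\tr\bigl(AF-\tfrac13A^3\bigr),\qquad F=d_xA+A^2 .
\end{equation}
There is a 1-form ghost $\rho$ with $g=1$ and a scalar ghost $\beta$ with $g=2$. Put $\mathbf A=A+c$ and $\boldsymbol\Sigma=\Sigma+\rho+\beta$. The BRST transformations follow from
\begin{equation}\label{rus}
(d_x+s)\boldsymbol\Sigma+\kappa\tr\bigl(\mathbf AF-\tfrac13\mathbf A^3\bigr)=H ,
\end{equation}
and read
\begin{equation}
s\Sigma=-d_x\rho-\kappa\tr(c\,d_xA),\quad s\rho=-d_x\beta+\kappa\tr(Ac^2),\quad s\beta=\tfrac\kappa3\tr c^3 .
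\end{equation}
Let $\Lambda=i_\Lambda c$ and $\Gamma=i_\Lambda\boldsymbol\Sigma$. Applying $i_\Lambda$ to (\ref{rus}) gives $G\boldsymbol\Sigma=\tilde d\Gamma-\kappa\tr\Lambda(F-\mathbf A^2)$. Along the flow (\ref{flow}), $F$ is conjugated by $e^{-\tau\Lambda}$, so that $\tr(\Lambda F)$ is constant. For every $N$, the general solution of the HC is therefore (\ref{UYM}) together with
\begin{equation}
\begin{gathered}
\tilde\Sigma=\Sigma+\tilde d\Gamma-\kappa\tr(\Lambda F)+\kappa\int_0^1\tr\bigl(\Lambda\tilde A_\tau^2\bigr)\,d\tau,\\
\tilde A_\tau=e^{-\tau\Lambda}Ae^{\tau\Lambda}+e^{-\tau\Lambda}\,\tilde d\,e^{\tau\Lambda}.
\end{gathered}
\end{equation}
For $N=2$, let $\rho_q$ and $\beta_q$ denote the fields $u_q$ of these two multiplets. Besides the Yang-Mills condition, (\ref{CF}) gives exactly three CF conditions:
\begin{equation}
\begin{gathered}
s_b\rho_1+s_{ab}\rho_0=-d_x\beta_1+\kappa\tr\bigl(A\{c_1,c_2\}\bigr),\\
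s_b\beta_1+s_{ab}\beta_0=\kappa\tr(c_1^2c_2),\qquad s_b\beta_2+s_{ab}\beta_1=\kappa\tr(c_1c_2^2).
\end{gathered}
\end{equation}

\begin{thebibliography}{99}
\bibitem{CF} G. Curci, R. Ferrari, Phys. Lett. B {\bf 63} (1976) 91.
\bibitem{BT} L. Bonora, M. Tonin, Phys. Lett. B {\bf 98} (1981) 48; L. Bonora, P. Pasti, M. Tonin, Nuovo Cim. A {\bf 63} (1981) 353.
\bibitem{M} R. P. Malik, arXiv:hep-th/0512334.
\bibitem{BSM} T. Bhanja, D. Shukla, R. P. Malik, arXiv:1509.07319.
\bibitem{Ab} D. Shukla, T. Bhanja, R. P. Malik, arXiv:1508.06852; T. Bhanja et al., arXiv:1511.01626 and arXiv:1603.08104.
\bibitem{BM} L. Bonora, R. P. Malik, arXiv:2107.12796.
\bibitem{Re} A. Reshetnyak, arXiv:1701.00009.
\bibitem{BLT} I. A. Batalin, P. M. Lavrov, I. V. Tyutin, J. Math. Phys. {\bf 31} (1990) 1487; {\bf 32} (1991) 532.
\bibitem{GH} P. Gr\'egoire, M. Henneaux, arXiv:hep-th/9209062; L. T\u ataru et al., arXiv:hep-th/9708159.
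\bibitem{HSV} C. M. Hull, B. Spence, J. L. V\'azquez-Bello, Nucl. Phys. B {\bf 348} (1991) 108.
\bibitem{BS} C. Bizdadea, S. O. Saliu, arXiv:hep-th/0105234.
\bibitem{BTM} L. Baulieu, J. Thierry-Mieg, Nucl. Phys. B {\bf 197} (1982) 477; J. Thierry-Mieg, L. Baulieu, Nucl. Phys. B {\bf 228} (1983) 259.
\bibitem{Se} P. \v Severa, arXiv:math/0612349.
\bibitem{Ge} E. Getzler, Ann. Math. {\bf 170} (2009) 271.
\bibitem{SS} P. \v Severa, M. \v Sira\v n, arXiv:1506.04898.
\bibitem{FHK} G. Faonte, B. Hennion, M. Kapranov, Adv. Math. {\bf 346} (2019) 389.
\bibitem{BBH} G. Barnich, F. Brandt, M. Henneaux, Phys. Rep. {\bf 338} (2000) 439.
\bibitem{BV} I. A. Batalin, G. A. Vilkovisky, Phys. Rev. D {\bf 28} (1983) 2567.
\bibitem{CM} G. F. Chapline, N. S. Manton, Phys. Lett. B {\bf 120} (1983) 105.
\end{thebibliography}

\end{document}
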